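\documentclass[a4paper, oneside, 12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[text={155mm,220mm}, centering]{geometry}
\usepackage{mathtools, amssymb, amsthm, enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{unmarked-theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cat}{\mathcal{C}\mathrm{at}}
\newcommand{\Lens}{\mathcal{L}\mathrm{ens}}
\newcommand{\Idx}{\mathcal{I}\mathrm{dx}}
\newcommand{\Disj}{\mathcal{D}\mathrm{isj}}
\newcommand{\SMULT}{\mathbb{S}\mathrm{Mult}}
\newcommand{\SPAN}{\mathbb{S}\mathrm{pan}}
\newcommand{\LO}{\mathbb{L}\mathrm{o}}
\newcommand{\el}{\mathcal{E}\ell}
\newcommand{\lto}{\nrightarrow}
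\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[]{A short proof of the Grothendieck correspondence for delta lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clarke proved that delta lenses are equivalent to lax double functors from a category into the double category of split multivalued functions.
In this paper, we give a short proof of this theorem from the definitions alone.
Both structures are presented by the same five operations and the same equations.
Consequently, the category of delta lenses is isomorphic to the full subcategory of those lax double functors whose values are pairwise disjoint, and the equivalence follows by relabelling elements.
\end{abstract}

\maketitle

\section{Introduction}

The notion of delta lens comes from the 2011 work of Diskin, Xiong, and Czarnecki on bidirectional transformations \cite{DXC}.
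Two years later, Johnson and Rosebrugh \cite{JR} recognised it as a generalisation of the notion of split opfibration.
Split opfibrations over a category $\B$ are classified by functors $\B \to \Cat$, and Clarke \cite{Clarke} found the following counterpart for delta lenses.
\begin{center}
delta lenses $\A \to \B$
\qquad $\leftrightsquigarrow$ \qquad
lax double functors $\LO(\B) \to \SMULT$
\end{center}
Clarke's proof passes through two auxiliary categories, a two-dimensional universal property, and two earlier Grothendieck constructions.
Does the theorem depend on any of these?
The purpose of this paper is to give a complete proof which uses none of them.

\subsection{Overview of the main result}

Write $\Lens$ for the category whose objects are delta lenses.
Write $\Idx(\Cat, \SMULT)$ for the category whose objects are pairs $(\B, F)$, where $\B$ is a small category and $F \colon \LO(\B) \to \SMULT$ is a lax double functor.
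In both categories a morphism may change the base $\B$.
Full definitions are given in Sections~\ref{sec:lens} and~\ref{sec:smult}.

\begin{unmarked-theorem}[{Clarke \cite[Section~4.2]{Clarke}}]
The category of elements construction is an equivalence $\el \colon \Idx(\Cat, \SMULT) \to \Lens$.
\end{unmarked-theorem}

\subsection{The idea of the proof}

A delta lens $\A \to \B$ involves five operations: source, target, lifting, identity, and composition.
Its axioms, including those of the category $\A$, are of two kinds.
Those of the first kind say in which fibre over $\B$ the result of an operation lies.
Those of the second kind are, symbol for symbol, the axioms of a lax double functor into $\SMULT$.

A delta lens therefore already \emph{is} a lax double functor, with the one special feature that its values, being fibres, are pairwise disjoint.
Any family of sets can be made disjoint by attaching to each element its index, and this proves the theorem.

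\subsection{Outline and contributions}

In Section~\ref{sec:lens}, we write out the axioms of a delta lens as a list of equations.
In Section~\ref{sec:smult}, we read off the same list from the definition of a lax double functor.
In Section~\ref{sec:main}, we obtain an \emph{isomorphism} from $\Lens$ to a full subcategory of $\Idx(\Cat, \SMULT)$ (Proposition~\ref{prop:iso}), and deduce the main result (Theorem~\ref{thm:main}).
Section~\ref{sec:examples} contains two applications, which are not needed for the proof.

For comparison, the proof in \cite{Clarke} composes three equivalences,
\[
\Lens \simeq \mathcal{D}\mathrm{iaLens} \simeq \mathcal{G}\mathrm{lobCone}(\Cat, K_{\ast}) \cong \Idx(\Cat, \SMULT).
\]
The first represents delta lenses by triangles of functors.
The second combines the known classifications of discrete opfibrations and of arbitrary functors.
The third rests on one- and two-dimensional universal properties of $\SMULT$.
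These intermediate results have their own interest, but we neither use nor reprove them.

A direct approach is sketched in \cite[Section~1.2]{Clarke}, where it is set aside because of the amount of checking involved.
Carried out as it stands, it calls for a functor in each direction and two natural isomorphisms, each with its own verifications.
Our contribution is to avoid this work by treating disjoint families first.
For these, the two constructions are restriction and union of the same functions, so they are strictly inverse and the axioms need only be compared once.
The only comparison isomorphism that remains is a relabelling, and it is natural by definition.

\subsection{Context and related work}

The theorem, the double category $\SMULT$, the formulas for the category of elements and for the fibres, and the observation that chosen lifts are sections of source maps are all due to Clarke \cite{Clarke}, whose paper is based on \cite[Chapter~4]{Thesis}.
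Our section references to \cite{Clarke} follow the arXiv version.

The passage between families of sets and functions is folklore, as is its use in presenting a category over a base.
Ahrens and Lumsdaine \cite{AL} build displayed categories on it, and the equations of Lemma~\ref{lem:idx} which do not mention lifts are a form of their axioms.
The classification of functors by span-valued lax functors appears in the work of Pavlovi\'c and Abramsky \cite{PA} and of Par\'e \cite{Pare}, and B\'enabou \cite{Benabou} gave a version with profunctors.
Patterson \cite{Patterson} identifies families of spans with spans of families, which is a double-categorical expression of the same principle.
We use this principle only for sets, and assume no result from these works.

\section{Delta lenses and their equations}
\label{sec:lens}

In this section, we recall delta lenses and sort their axioms into the two kinds described above.
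The categories $\A, \B, \C, \D$ are small.
A small category $\A$ is given by a set $\A_{0}$ of objects and a set $\A_{1}$ of morphisms, with the usual operations.

\begin{definition}
\label{def:lens}
A \emph{delta lens} $(f, \varphi) \colon \A \to \B$ consists of a functor $f \colon \A \to \B$ and, for every $a \in \A_{0}$ and every $u \in \B_{1}$ with domain $fa$, a morphism $\varphi(a, u) \in \A_{1}$ with domain $a$, subject to:
\begin{enumerate}[label=(DL\arabic*), leftmargin=4em]
\item $f\varphi(a, u) = u$;
\item $\varphi(a, 1_{fa}) = 1_{a}$;
\item $\varphi(a, vu) = \varphi(a', v) \circ \varphi(a, u)$, where $a' = \cod \varphi(a, u)$.
\end{enumerate}
A \emph{morphism} from $(f, \varphi)$ to $(g, \psi) \colon \C \to \D$ is a pair of functors $h \colon \A \to \C$ and $k \colon \B \to \D$ with $gh = kf$ and $h\varphi(a, u) = \psi(ha, ku)$.
These form the category $\Lens$.
\end{definition}

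We name the five operations of a delta lens as follows.
\[
s\alpha = \dom \alpha, \quad
t\alpha = \cod \alpha, \quad
\sigma_{u}a = \varphi(a, u), \quad
\eta a = 1_{a}, \quad
\mu(\alpha, \beta) = \beta \circ \alpha.
\]

\begin{lemma}
\label{lem:lens}
A delta lens into $\B$ is precisely a pair of sets with functions $f \colon \A_{i} \to \B_{i}$ for $i = 0, 1$, together with operations
\begin{gather*}
s, t \colon \A_{1} \to \A_{0}, \qquad
\sigma_{u} \colon f^{-1}(\dom u) \to \A_{1} \quad (u \in \B_{1}), \\
\eta \colon \A_{0} \to \A_{1}, \qquad
\mu \colon \{ (\alpha, \beta) \in \A_{1} \times \A_{1} \mid t\alpha = s\beta \} \to \A_{1},
\end{gather*}
which satisfy the fibre conditions
\begin{equation}
\label{eq:fibre}
\begin{gathered}
fs\alpha = \dom f\alpha, \qquad ft\alpha = \cod f\alpha, \qquad f\sigma_{u}a = u, \\
f\eta a = 1_{fa}, \qquad f\mu(\alpha, \beta) = f\beta \circ f\alpha,
\end{gathered}
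\end{equation}
and the equations
\begin{gather}
s\sigma_{u}a = a, \tag{E1}\label{E1} \\
s\eta a = a, \qquad t\eta a = a, \qquad \eta a = \sigma_{1_{x}}a, \tag{E2}\label{E2} \\
s\mu(\alpha, \beta) = s\alpha, \qquad t\mu(\alpha, \beta) = t\beta, \qquad
\mu(\sigma_{u}a, \sigma_{v}t\sigma_{u}a) = \sigma_{vu}a, \tag{E3}\label{E3} \\
\mu(\eta s\alpha, \alpha) = \alpha = \mu(\alpha, \eta t\alpha), \qquad
\mu(\mu(\alpha, \beta), \gamma) = \mu(\alpha, \mu(\beta, \gamma)), \tag{E4}\label{E4}
\end{gather}
for all $u \colon x \to y$ and $v \colon y \to z$ in $\B$, all $a$ over $x$, and all composable $\alpha, \beta, \gamma$.

A morphism of delta lenses is precisely a functor $k \colon \B \to \D$ together with functions $h \colon \A_{i} \to \C_{i}$ for $i = 0, 1$, which satisfy the fibre condition $gh = kf$ and the equations
\begin{gather}
sh\alpha = hs\alpha, \qquad th\alpha = ht\alpha, \qquad h\sigma_{u}a = \sigma_{ku}ha, \tag{M1}\label{M1} \\
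h\eta a = \eta ha, \qquad h\mu(\alpha, \beta) = \mu(h\alpha, h\beta). \tag{M2}\label{M2}
\end{gather}
\end{lemma}
\begin{proof}
The equations in \eqref{E2}--\eqref{E4} without $\sigma$ are the axioms for $\A$ to be a category.
Those in \eqref{eq:fibre} without $\sigma$ say that $f$ is a functor, and those in \eqref{M1}--\eqref{M2} without $\sigma$ say that $h$ is a functor.
In order of appearance, the five equations with $\sigma$ are (DL1), the condition $\dom \varphi(a, u) = a$, (DL2), (DL3), and the condition $h\varphi(a, u) = \psi(ha, ku)$.
\end{proof}

The lines are to be read in order: the earlier ones ensure that $\mu$ is applied only to composable pairs in the later ones.

\section{Indexed split multivalued functions and their equations}
\label{sec:smult}

In this section, we recall the double category $\SMULT$ and the category $\Idx(\Cat, \SMULT)$ from \cite[Section~3]{Clarke}, and recover the equations of Lemma~\ref{lem:lens}.
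Loose composition is denoted by $\odot$ and written in diagrammatic order.

\subsection{Split multivalued functions}

\begin{definition}
\label{def:smult}
The double category $\SMULT$ has sets as objects and functions as tight morphisms.
Its remaining structure is as follows.
\begin{enumerate}[label=(\alph*)]
\item A loose morphism $X \colon A \lto B$, called a \emph{split multivalued function}, is a set $X$ with functions $s \colon X \to A$, $t \colon X \to B$, and $\sigma \colon A \to X$ such that $s\sigma = 1_{A}$.
\item A cell from $X \colon A \lto B$ to $X' \colon A' \lto B'$ along $p \colon A \to A'$ and $q \colon B \to B'$ is a function $c \colon X \to X'$ such that
\begin{equation}
\label{eq:cell}
sc = ps, \qquad tc = qt, \qquad c\sigma = \sigma p.
\end{equation}
\item The loose identity $\id_{A}$ is the set $A$ with $s = t = \sigma = 1_{A}$.
The composite $X \odot Y$ is the pullback $\{ (\alpha, \beta) \in X \times Y \mid t\alpha = s\beta \}$ with
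\[
s(\alpha, \beta) = s\alpha, \qquad t(\alpha, \beta) = t\beta, \qquad \sigma a = (\sigma a, \sigma t \sigma a).
\]
\item Cells compose tightly as functions, and loosely by $(c \odot d)(\alpha, \beta) = (c\alpha, d\beta)$.
The loose identity cell $\id_{p}$ is the function $p$.
\item The unitors and the associator are the bijections
\[
\lambda(s\alpha, \alpha) = \alpha, \qquad \rho(\alpha, t\alpha) = \alpha, \qquad
\kappa((\alpha, \beta), \gamma) = (\alpha, (\beta, \gamma)).
\]
\end{enumerate}
\end{definition}

We only ever refer to an element of a pullback through its two projections, so the choice of pullbacks is immaterial.

\subsection{Lax double functors}

Let $\LO(\B)$ be the category $\B$ regarded as a double category in the loose direction, with only identity tight morphisms and cells.
A lax double functor out of $\LO(\B)$ must send these to identities, and all naturality conditions with respect to them hold trivially.
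The usual definitions of lax double functor and tight transformation \cite{Grandis} therefore take the following form.

\begin{definition}
\label{def:idx}
An \emph{indexed split multivalued function} $(\B, F)$ is a category $\B$ with a lax double functor $F \colon \LO(\B) \to \SMULT$.
That is, it has a set $F(x)$ for each object $x$, a loose morphism $F(u) \colon F(x) \lto F(y)$ for each $u \colon x \to y$, and cells $\eta_{x} \colon \id_{F(x)} \Rightarrow F(1_{x})$ and $\mu_{u, v} \colon F(u) \odot F(v) \Rightarrow F(vu)$ along identity functions, such that
\begin{equation}
\label{eq:lax}
\begin{gathered}
\mu_{1_{x}, u} \circ (\eta_{x} \odot 1) = \lambda, \qquad
\mu_{u, 1_{y}} \circ (1 \odot \eta_{y}) = \rho, \\
\mu_{vu, w} \circ (\mu_{u, v} \odot 1) = \mu_{u, wv} \circ (1 \odot \mu_{v, w}) \circ \kappa.
\end{gathered}
\end{equation}

A \emph{morphism} $(k, \theta) \colon (\B, F) \to (\D, G)$ is a functor $k \colon \B \to \D$ with a tight transformation $\theta \colon F \Rightarrow G \circ \LO(k)$.
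That is, it has functions $\theta_{x} \colon F(x) \to G(kx)$ and cells $\theta_{u} \colon F(u) \Rightarrow G(ku)$ along $\theta_{x}$ and $\theta_{y}$, such that
\begin{equation}
\label{eq:transformation}
\theta_{1_{x}} \circ \eta_{x} = \eta_{kx} \circ \id_{\theta_{x}}, \qquad
\theta_{vu} \circ \mu_{u, v} = \mu_{ku, kv} \circ (\theta_{u} \odot \theta_{v}).
\end{equation}
With componentwise composition, these form the category $\Idx(\Cat, \SMULT)$.
\end{definition}

\begin{lemma}
\label{lem:idx}
An indexed split multivalued function over $\B$ is precisely a family of sets $F(x)$ and $F(u)$ together with functions
\begin{equation}
\label{eq:family}
\begin{gathered}
s_{u} \colon F(u) \to F(x), \qquad t_{u} \colon F(u) \to F(y), \qquad \sigma_{u} \colon F(x) \to F(u), \\
\eta_{x} \colon F(x) \to F(1_{x}), \qquad \mu_{u, v} \colon F(u) \times_{F(y)} F(v) \to F(vu),
\end{gathered}
\end{equation}
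for $u \colon x \to y$ and $v \colon y \to z$, which satisfy \eqref{E1}--\eqref{E4}.
Here the subscripts on $s$, $t$, $\eta$, and $\mu$ are supplied by the indices of their arguments.

A morphism $(\B, F) \to (\D, G)$ is precisely a functor $k \colon \B \to \D$ together with functions $\theta_{x} \colon F(x) \to G(kx)$ and $\theta_{u} \colon F(u) \to G(ku)$ which satisfy \eqref{M1}--\eqref{M2} with $\theta$ in place of $h$.
\end{lemma}
\begin{proof}
Equation \eqref{E1} says that $F(u)$ is a loose morphism.
By Definition~\ref{def:smult}(c), the three conditions \eqref{eq:cell} for $\eta_{x}$ to be a cell are the three equations \eqref{E2}, and those for $\mu_{u, v}$ are the three equations \eqref{E3}.
Evaluating the axioms \eqref{eq:lax} at the general elements $(s\alpha, \alpha)$, $(\alpha, t\alpha)$, and $((\alpha, \beta), \gamma)$ of their domains gives \eqref{E4}.
Likewise, the conditions \eqref{eq:cell} for $\theta_{u}$ are \eqref{M1}, and evaluating \eqref{eq:transformation} at $a$ and at $(\alpha, \beta)$ gives \eqref{M2}.
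\end{proof}

\section{The category of elements by relabelling}
\label{sec:main}

In this section, we identify $\Lens$ with a full subcategory of $\Idx(\Cat, \SMULT)$, and show that this subcategory meets every isomorphism class.

\subsection{Delta lenses as disjoint families}

\begin{definition}
An indexed split multivalued function $(\B, F)$ is \emph{disjoint} if $F(x) \cap F(x') = \emptyset$ for all objects $x \neq x'$, and $F(u) \cap F(u') = \emptyset$ for all morphisms $u \neq u'$.
Let $\Disj$ be the full subcategory of $\Idx(\Cat, \SMULT)$ on the disjoint objects.
\end{definition}

\begin{proposition}
\label{prop:iso}
Taking fibres defines an isomorphism of categories $\Phi \colon \Lens \to \Disj$.
\end{proposition}
\begin{proof}
Fix $\B$.
Sets with functions $f \colon \A_{i} \to \B_{i}$, for $i = 0, 1$, correspond bijectively to disjoint families $(F(x))_{x \in \B_{0}}$ and $(F(u))_{u \in \B_{1}}$, by taking fibres in one direction and unions in the other.

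The conditions \eqref{eq:fibre} on $s$, $t$, $\sigma$, and $\eta$ say exactly that these operations restrict to functions as in \eqref{eq:family}.
Conversely, by disjointness, any such functions are the restrictions of unique operations.
Now suppose that $\alpha \in F(u)$ and $\beta \in F(v)$ satisfy $t\alpha = s\beta$.
This element lies in both $F(\cod u)$ and $F(\dom v)$, so $\cod u = \dom v$.
Hence the domain of $\mu$ is the disjoint union of the domains of the $\mu_{u, v}$, and the same correspondence applies to $\mu$.

We thus have a bijection between operations satisfying \eqref{eq:fibre} and families \eqref{eq:family}.
Corresponding operations are defined on the same elements and take the same values, so \eqref{E1}--\eqref{E4} are the same assertions on either side.
By Lemmas~\ref{lem:lens} and~\ref{lem:idx}, this defines $\Phi$ on objects and shows that it is bijective on them.

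Next, fix delta lenses $(f, \varphi)$ and $(g, \psi)$ with fibres $F$ and $G$, and a functor $k \colon \B \to \D$.
Functions $h \colon \A_{i} \to \C_{i}$ satisfy $gh = kf$ exactly when they send each $F(x)$ into $G(kx)$ and each $F(u)$ into $G(ku)$.
They therefore correspond bijectively, by restriction, to families of functions $\theta_{x}$ and $\theta_{u}$, and \eqref{M1}--\eqref{M2} are the same assertions for $h$ as for $\theta$.
By the same two lemmas, $\Phi(h, k) = (k, \theta)$ is a bijection on hom-sets.
Finally, restriction preserves identities and composites.
\end{proof}

\begin{lemma}
\label{lem:relabel}
For each indexed split multivalued function $(\B, F)$, there is a disjoint one $(\B, F^{+})$ and an isomorphism $(1_{\B}, \varepsilon) \colon (\B, F^{+}) \to (\B, F)$.
\end{lemma}
\begin{proof}
The families $F^{+}(x) = \{x\} \times F(x)$ and $F^{+}(u) = \{u\} \times F(u)$ are disjoint, and the second projections $\varepsilon_{x} \colon F^{+}(x) \to F(x)$ and $\varepsilon_{u} \colon F^{+}(u) \to F(u)$ are bijections.
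Transport the functions \eqref{eq:family} along them, so that for $u \colon x \to y$ we have
\begin{equation}
\label{eq:elements}
\begin{gathered}
s(u, \alpha) = (x, s_{u}\alpha), \qquad t(u, \alpha) = (y, t_{u}\alpha), \qquad
\sigma_{u}(x, a) = (u, \sigma_{u}a), \\
\eta(x, a) = (1_{x}, \eta_{x}a), \qquad
\mu((u, \alpha), (v, \beta)) = (vu, \mu_{u, v}(\alpha, \beta)).
\end{gathered}
\end{equation}
The equations \eqref{E1}--\eqref{E4} hold in the first coordinate because $\B$ is a category, and in the second because they hold in $F$.
By construction, $\varepsilon$ and $\varepsilon^{-1}$ commute with all five operations, which is \eqref{M1}--\eqref{M2} for $k = 1_{\B}$.
Now apply Lemma~\ref{lem:idx}.
\end{proof}

\subsection{Main theorem}

\begin{theorem}
\label{thm:main}
The assignment $(\B, F) \mapsto \Phi^{-1}(\B, F^{+})$ extends to an equivalence of categories
\[
\el \colon \Idx(\Cat, \SMULT) \longrightarrow \Lens
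\]
which commutes strictly with the projections to the base in $\Cat$.
\end{theorem}
\begin{proof}
Let $e_{F}$ denote the isomorphism of Lemma~\ref{lem:relabel}.
For a morphism $m \colon (\B, F) \to (\D, G)$, put $m^{+} = e_{G}^{-1} \circ m \circ e_{F}$.
This defines a functor $(-)^{+} \colon \Idx(\Cat, \SMULT) \to \Disj$ for which $e$ is natural.
As $\Disj$ is a full subcategory, $e$ exhibits $(-)^{+}$ and the inclusion of $\Disj$ as inverse equivalences.
By Proposition~\ref{prop:iso}, the composite $\el = \Phi^{-1} \circ (-)^{+}$ is an equivalence.
Neither factor changes $\B$ or $k$.
\end{proof}

Explicitly, the domain of the delta lens $\el(\B, F)$ has objects $(x, a)$ and morphisms $(u, \alpha)$, its operations are \eqref{eq:elements}, and its functor to $\B$ is the first projection.
Since $\eta_{x} = \sigma_{1_{x}}$ by \eqref{E2}, this is exactly the category of elements described in \cite[Section~1.2]{Clarke}.
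A morphism $(k, \theta)$ acts by $(x, a) \mapsto (kx, \theta_{x}a)$ and $(u, \alpha) \mapsto (ku, \theta_{u}\alpha)$.

\section{Examples and applications}
\label{sec:examples}

\subsection{Functors as indexed spans}

Delete $\sigma$, and every equation in which it occurs, from Sections~\ref{sec:lens}--\ref{sec:main}.
Then $\Lens$ becomes the arrow category $\Cat^{\mathbf{2}}$, and $\SMULT$ becomes the double category $\SPAN$ of spans of sets.
The proofs are otherwise unchanged, and yield the known equivalence $\Idx(\Cat, \SPAN) \simeq \Cat^{\mathbf{2}}$ \cite{Pare, PA}, which is one of the inputs to the proof in \cite{Clarke}.

\subsection{Split opfibrations as indexed split multivalued functions}

A delta lens is a split opfibration when all of its chosen lifts are opcartesian.
We recover Clarke's criterion \cite[Section~5.2]{Clarke} in terms of elements.
Write $F(u)_{a}$ for the fibre of $s_{u}$ over $a$.

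\begin{proposition}
The delta lens $\el(\B, F)$ is a split opfibration if and only if the function $\mu(\sigma_{u}a, -) \colon F(1_{y})_{t\sigma_{u}a} \to F(u)_{a}$ is a bijection for all $u \colon x \to y$ and $a \in F(x)$.
\end{proposition}
\begin{proof}
Put $a' = t\sigma_{u}a$.
By \eqref{eq:elements}, the chosen lift $(u, \sigma_{u}a)$ is opcartesian exactly when $\mu(\sigma_{u}a, -) \colon F(v)_{a'} \to F(vu)_{a}$ is a bijection for every $v \colon y \to z$.
Taking $v = 1_{y}$ proves necessity.
For sufficiency, put $a'' = t\sigma_{v}a'$.
By \eqref{E3} and \eqref{E4}, the composite
\[
F(1_{z})_{a''} \xrightarrow{\ \mu(\sigma_{v}a', -)\ } F(v)_{a'} \xrightarrow{\ \mu(\sigma_{u}a, -)\ } F(vu)_{a}
\]
is $\mu(\sigma_{vu}a, -)$.
The first function and the composite are bijections by hypothesis, hence so is the second function.
\end{proof}

\end{document}
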